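\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
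\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Beyond the Weyl bound in the cubic level]{Beyond the Weyl bound for triple product $L$-functions in the cubic level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f,g$ be holomorphic Hecke cusp forms of level one, and let $h$ run over the newforms of fixed weight and level $p^3$. The Weyl bound for $L(1/2,f\times g\times h)$ is $p^{2+\eps}$. For $0\le\delta\le1/4$ we prove the bound $p^{2-\delta}$ for all but $O(p^{1/2+2\delta+\eps})$ of the roughly $p^3$ forms $h$. Hence, for almost every simple supercuspidal type at $p$, all forms of that type satisfy the bound $p^{7/4+\eps}$. For every $h$, and $f\ne g$, we save a power of $\log p$ over the Weyl bound for the central value divided by $L(1,\sym^2h)$. For weights $k,k,2k$ we also prove the Weyl bound jointly in $k$ and $p$ when $k\le p^{75/32}$. All results are unconditional.
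\end{abstract}

\keywords{triple product $L$-function, sub-Weyl bound, cubic level, large values, simple supercuspidal representation}
\subjclass[2010]{11F66, 11F70, 11F72}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main theorems}

An $L$-function of analytic conductor $C$ satisfies the convexity bound $C^{1/4+\eps}$ at the central point. The estimate $C^{1/6+\eps}$ is called the Weyl bound, and in most families where it is known it is also the best known bound. For triple product $L$-functions, subconvexity goes back to Bernstein and Reznikov \cite{BR10} in the spectral aspect and to Venkatesh \cite{Ve10} in the level aspect. Blomer, Jana and Nelson \cite{BJN23} reached the Weyl bound in the spectral aspect; see also \cite{Ad25}.

We study the cubic level. Let $f,g$ be normalized holomorphic Hecke cusp forms of level one and weights $k_1,k_2$. Let $p$ be an odd prime, and let $\CA(\kappa,p^3)$ be the set of newforms of even weight $\kappa$, level $p^3$ and trivial character. It has $\asymp\kappa p^3$ elements. According to the local component at $p$, it splits into $p-1$ short families
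$$\CA(\kappa,p^3,M),\qquad 1\le M\le p-1;$$
see Section \ref{ssc} and \cite{PWZ20}. We call $M$ the \emph{type}. For $h\in\CA(\kappa,p^3)$ the value $L(1/2,f\times g\times h)$ is nonnegative and the conductor is $p^{12}$. So the convexity bound is $p^{3+\eps}$ and the Weyl bound is $p^{2+\eps}$.

Hu \cite{Hu17} proved subconvexity in this setting. Miao and Zhang \cite{MZ25} obtained the bound $p^{2+2\theta+\eps}$ for fixed weights $k,k,2k$ with $k$ large in terms of $\eps$. Here $\theta$ is an exponent towards the Ramanujan conjecture; throughout we take $\theta=7/64$. Yang \cite{Ya26} proved the Weyl bound for the Eisenstein analogue $L(1/2,h)^4$, and pointed out that going further requires cancellation in a dual moment of level $p^2$. Our main theorem finds such cancellation on average over the type.

\begin{thm}\label{main}
Fix $f$, $g$ and $\kappa$.
\begin{enumerate}
\item[(a)] For every type $M$,
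$$\sum_{h\in\CA(\kappa,p^3,M)}\frac{L(\frac12,f\times g\times h)}{L(1,\sym^2h)}\ll p^2 .$$
In particular, $L(\frac12,f\times g\times h)\ll p^{2+\eps}$ for every $h\in\CA(\kappa,p^3)$.
\item[(b)] Uniformly for $0\le\delta\le1/3$,
$$\#\left\{h\in\CA(\kappa,p^3):\ L(\tfrac12,f\times g\times h)\ge p^{2-\delta}\right\}\ll p^{\eps}\left(p^{1/2+2\delta}+p^{4\delta}\right).$$
\end{enumerate}
\end{thm}

Part (a) alone bounds the number in (b) by $p^{1+\delta+\eps}$, which would allow a value of Weyl size in every type. Part (b) rules this out.

\begin{cor}\label{cor}
Fix $f$, $g$, $\kappa$ and $0<\eps<1/4$. For all but $O(p^{1-\eps})$ of the $p-1$ types $M$,
$$\max_{h\in\CA(\kappa,p^3,M)}L(\tfrac12,f\times g\times h)\le p^{7/4+\eps}.$$
Moreover,
$$\sum_{h\in\CA(\kappa,p^3)}L(\tfrac12,f\times g\times h)^2\ll p^{14/3+\eps},\qquad
\sum_{h\in\CA(\kappa,p^3)}L(\tfrac12,f\times g\times h)^3\ll p^{13/2+\eps}.$$
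\end{cor}

In terms of the conductor, $p^{7/4}=C^{1/6-1/48}$. The Weyl bound combined with the first moment gives only $p^{5+\eps}$ and $p^{7+\eps}$ for the two moments.

The next two theorems have no exceptional forms.

\begin{thm}\label{log}
Fix $f\ne g$ and $\kappa$. For every $h\in\CA(\kappa,p^3)$,
$$\frac{L(\frac12,f\times g\times h)}{L(1,\sym^2h)}\ll\frac{p^2}{(\log p)^{1/12-\eps}}.$$
If $\kappa=k_1+k_2$, then for every $M$ the sum in Theorem \ref{main}(a) equals
$$\frac{6(\kappa-1)}{\pi^4}\,L(1,\sym^2f)L(1,\sym^2g)\,p^2\left(1+O\big((\log p)^{-1/4}\big)\right).$$
\end{thm}

For the weights $k,k,2k$ considered in \cite{MZ25}, the analytic conductor is $\asymp k^6p^{12}$, and we may let $k$ grow.

\begin{thm}\label{hybrid}
Let $f,g$ have weight $k$. For every type $M$,
$$\sum_{h\in\CA(2k,p^3,M)}L(\tfrac12,f\times g\times h)\ll_\eps(kp)^{\eps}\left(kp^2+k^{4/3}p^{1+2\theta}\right).$$
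In particular, the hybrid Weyl bound $L(\frac12,f\times g\times h)\ll_\eps(kp^2)^{1+\eps}$ holds for every $h\in\CA(2k,p^3)$ when $k\le p^{75/32}$.
\end{thm}

\begin{rmk}
We do not obtain a power saving over the Weyl bound for every $h$. Theorem \ref{log} concerns the normalized central value, which is essentially the square of a triple period. The factor $L(1,\sym^2h)$ is known to be $O((\log p)^3)$, and this is too weak to remove it. The implied constant in Theorem \ref{main}(b) is ineffective, because we use Siegel's theorem for the forms with complex multiplication.
\end{rmk}

\begin{rmk}
The closest precedents for Theorem \ref{main}(b) are the twelfth moment bounds for $\GL_2$ of Jutila \cite{Ju04} in the spectral aspect and of Humphries and Khan \cite{HK24} in the weight aspect. Like them, we average a short moment over many short families. They can shorten the spectral window at will. A type cannot be shortened in this way, and we use Hecke amplification instead. The full analogue of their results would be the bound $p^{6+\eps}$ for the third moment in Corollary \ref{cor}, which we do not reach.
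\end{rmk}

\subsection{Outline of methods}

We use neither a trace formula nor Voronoi summation. From the $p$ Hecke neighbours of $f$ and of $g$ we build two forms whose product $Z_M$ lies in the part of the spectrum of type $M$. By Ichino's formula, the central values are, up to normalization, the squares of the inner products of $Z_M$ with minimal vectors. For earlier analytic uses of minimal vectors see \cite{HNS19}.

The Hecke correlations of $Z_M$ are integrals of four forms. As in \cite{BR10,Ve10,MV10}, we regroup the four factors, here so that the two copies of $f$ stand together. An inequality for the finite group $\PGL_2(\BF_p)$ (Lemma \ref{restriction}) then gives Theorem \ref{main}(a) and Theorem \ref{hybrid}.

For Theorem \ref{main}(b) we take the mean square over $M$ and regroup a second time. This moves the Hecke operator to a position where it gives decay. A third regrouping, together with Deligne's theorem, shows that no representation of $\PGL_2(\BF_p)$ carries too much mass. The result is a variance bound that improves as the index of the Hecke operator grows (Proposition \ref{variance}). It allows an amplifier of length $p^{1/4}$ at no cost.

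For Theorem \ref{log} we insert a mollifier before applying the Cauchy--Schwarz inequality. This device is due to Radziwi\l\l{} and Soundararajan \cite{RS15}. Blomer, Brumley and Radziwi\l\l{} \cite{BBR26} used it to decorrelate toric periods of two distinct forms, and we use it in the same way on the dual moment.

\medskip
\noindent\textbf{Notation.}
The letter $\ell$ denotes a prime, $\tau$ is the divisor function, $e(x)=e^{2\pi ix}$, and $\chi_2$ is the quadratic character of a finite field. The small number $\eps>0$ may change from line to line. Implied constants may depend on $\eps,f,g,\kappa$. The exception is Theorem \ref{hybrid} and the numbered formulas of Sections \ref{setup} and \ref{regroup}, where they depend at most on $\eps$. Outside these we may assume that $p$ is large. All $L$-functions are finite parts.

\section{Preliminaries and Background}

\subsection{Automorphic forms and Hecke operators}

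Give $X=\PGL_2(\BQ)\backslash\PGL_2(\BA)$ its invariant probability measure, and write $\gamma\phi$ for the right translate of $\phi$ by $\gamma$. Put
$$K_\ell=\PGL_2(\BZ_\ell),\qquad n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix}.$$
For $m\ge1$ let $a_m$ be the finite adelic element with components $a(\ell^{v_\ell(m)})$. Let $A_m$ be the average of the translations $ka_mk'$ over $k,k'\in\prod_{\ell\mid m}K_\ell$. It is a self-adjoint contraction, and it commutes with $\PGL_2(\BQ_p)$ if $p\nmid m$. The normalized Hecke operator is $T_\ell=\ell^{-1/2}(\ell+1)A_\ell$. On spherical vectors, counting paths in the Bruhat--Tits tree gives
\begin{gather}
A_mA_n=\sum_{d\mid(m,n)}c_{m,n}(d)A_{mn/d^2},\qquad 0\le c_{m,n}(d)\le\frac1d,\qquad\sum_dc_{m,n}(d)=1,\label{hecke}\\
(\ell+1)A_{\ell^2}=T_\ell^2-1-\ell^{-1}.\label{hecke2}
\end{gather}
For a holomorphic newform $h$ of level prime to $\ell m$, let $\lambda_h(\ell)$ and $\xi_h(m)$ be the eigenvalues of $T_\ell$ and $A_m$. They are real, and Deligne's bound gives
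\begin{equation}\label{xi}
|\lambda_h(\ell)|\le2,\qquad|\xi_h(m)|\le\tau(m)m^{-1/2}.
\end{equation}

If $\phi$ is fixed by $K_p$, we define its neighbours by translating at $p$:
$$\phi_u=n(u)a(p)\phi\quad(u\in\BF_p),\qquad\phi_\infty=a(p)^{-1}\phi .$$
Then $k\phi_u=\phi_{ku}$ for $k\in K_p$ and $u\in\BP^1(\BF_p)$, and $\sum_{u\in\BP^1(\BF_p)}\phi_u=\sqrt p\,T_p\phi$.

\begin{lem}\label{mixing}
Let $\phi,\psi\in L^2(X)$ be fixed by $K_p$ and by $a(\widehat\BZ^\times)$. For $u\ne v$,
$$\Big|\langle\phi_u,\psi_v\rangle-\int_X\phi\int_X\overline\psi\Big|\le4p^{-1+2\theta}\|\phi\|\|\psi\|.$$
\end{lem}

\begin{proof}
We have $\langle\phi_u,\psi_v\rangle=\langle A_{p^2}\phi,\psi\rangle$. Invariance under $a(\widehat\BZ^\times)$ makes $\phi$ and $\psi$ orthogonal to all nontrivial one-dimensional automorphic representations. On the orthogonal complement of the one-dimensional representations we have $\|T_p\|\le2p^\theta$ by \cite{KS03}. Now use \eqref{hecke2}.
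\end{proof}

\subsection{Simple supercuspidal representations and the triple product formula}\label{ssc}

Let $I^+\subset K_p$ be the image of the group of matrices $\iota=\left(\begin{smallmatrix}a&b\\pc&d\end{smallmatrix}\right)$ with $a,d\in1+p\BZ_p$ and $b,c\in\BZ_p$. Its index is $p^2-1$. Put
$$\psi_M(\iota)=e\Big(\frac{b+Mc}{p}\Big),\qquad w_M=\begin{pmatrix}0&M\\p&0\end{pmatrix}=a(M)w_1\in\PGL_2(\BQ_p).$$
We use the following facts from \cite{KL15}. The compact induction of $\psi_M$ to $\PGL_2(\BQ_p)$ is the sum of two inequivalent irreducible supercuspidal representations $\pi_{M,\pm}$. Each contains a unique line on which $I^+$ acts by $\psi_M$. The matrix coefficient of that line is supported on $I^+\cup w_MI^+$. The $\pi_{M,\pm}$ are exactly the generic irreducible representations of conductor $p^3$. We let $\CA(\kappa,p^3,M)$ consist of the $h$ with local component $\pi_{M,+}$ or $\pi_{M,-}$. The Euler factors at $p$ of $L(s,f\times g\times h)$ and $L(s,\sym^2h)$ equal $1$.

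\begin{thm}[Ichino \cite{Ic08}]\label{ichino}
Let $\phi_1,\phi_2,\phi_3$ be factorizable unit vectors in the automorphic representations of $f,g,h$, fixed by $K_\ell$ for all $\ell\neq p$. Then
$$|\langle\phi_1\phi_2,\phi_3\rangle|^2=\frac{\zeta^{(p)}(2)^2\,L^{(p)}(\frac12,f\times g\times h)\,I_\infty I_p}{4L^{(p)}(1,\sym^2f)L^{(p)}(1,\sym^2g)L^{(p)}(1,\sym^2h)},$$
where the superscript removes the Euler factor at $p$, and
$$I_v=\int_{\PGL_2(\BQ_v)}\langle\gamma\phi_1,\phi_1\rangle\langle\gamma\phi_2,\phi_2\rangle\overline{\langle\gamma\phi_3,\phi_3\rangle}\,d\gamma .$$
Here $K_p$ has volume $1$ and $\PGL_2(\BZ)\backslash\PGL_2(\BR)$ has volume $2$.
\end{thm}

Suppose that each of $k_1,k_2,\kappa$ is less than the sum of the other two. Then the local root number is $-1$ at infinity and $+1$ at every prime \cite{Pr90}. All central values vanish in this case, and we exclude it from now on.

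Otherwise the discrete series of largest weight occurs in the tensor product of the other two \cite{Re78}. By Schur orthogonality there are weight vectors at infinity with $I_\infty>0$, and we fix such a choice. If $\kappa=k_1+k_2$ we choose the lowest weight vectors. The integrand is then $\cosh(r/2)^{-2\kappa}$ on the identity component, where $r$ is the hyperbolic distance from $i$ to $\gamma i$, and it vanishes on the other component. Thus
\begin{equation}\label{arch}
I_\infty=\frac6\pi\int_0^\infty\cosh(r/2)^{-2\kappa}\,2\pi\sinh r\,dr=\frac{24}{\kappa-1}\qquad(\kappa=k_1+k_2).
\end{equation}

\subsection{Harmonic analysis on $\PGL_2(\BF_p)$}

Let $G=\PGL_2(\BF_p)$, and let $G_0=a(\BF_p^\times)$ be the stabilizer of the pair $(0,\infty)$. For a character $\chi$ of $\BF_p^\times$, let $\Ind\chi$ be induced from $n(x)a(y)\mapsto\chi(y)$. Put $\rho_\chi=\Ind\chi$ if $\chi^2\neq1$, and write $\Ind\chi_2=\rho_{\chi_2}\oplus(\chi_2\circ\det)$.

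Let $\CR$ be the set consisting of the $\rho_\chi\cong\rho_{\overline\chi}$ with $\chi\ne1$ and the cuspidal representations. The remaining irreducible representations are $\mathbf 1$, $\chi_2\circ\det$ and the Steinberg representation $\mathrm{St}$. Their $G_0$-fixed spaces have dimensions $1$, $0$ and $2$. Each $\rho\in\CR$ has dimension between $p-1$ and $p+1$, and its $G_0$-fixed space is a line. The matrix coefficient of a unit vector in that line is the real function
\begin{equation}\label{spherical}
\omega_\rho(\gamma)=\frac1{p-1}\sum_{y\in\BF_p^\times}\tr\rho(\gamma a(y)).
\end{equation}

Call $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ \emph{generic} if $abcd\ne0$. The double coset $G_0\gamma G_0$ then has $(p-1)^2$ elements and is determined by $t=ad/\det\gamma\in\BF_p\setminus\{0,1\}$. We write $\omega_\rho(t)=\omega_\rho(\gamma)$. Sums over $t$ run over $\BF_p\setminus\{0,1\}$.

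A \emph{system} is a family $B=(B_{u,v})$ of vectors in a unitary representation of $G$, indexed by pairs of distinct points of $\BP^1(\BF_p)$, such that $\gamma B_{u,v}=B_{\gamma u,\gamma v}$. The numbers $\langle B,B'\rangle=\langle B_{u,v},B'_{u,v}\rangle$ and $\|B\|=\|B_{u,v}\|$ do not depend on $(u,v)$. For four distinct points we put
\begin{equation}\label{bracket}
[B,B'](t)=\langle B_{u',v'},B'_{u,v}\rangle,\qquad t=\frac{(u-v')(u'-v)}{(u-v)(u'-v')}.
\end{equation}
Equivalently, $[B,B'](t)=\langle\gamma B_{0,\infty},B'_{0,\infty}\rangle$ for generic $\gamma$ with invariant $t$. We denote the $\rho$-isotypic projection by $P_\rho$.

\begin{lem}\label{plancherel}
Let $B,B'$ be systems of norm $O(1)$.
\begin{enumerate}
\item[(a)] $[B,B'](t)=\sum_{\rho\in\CR}\langle P_\rho B,B'\rangle\,\omega_\rho(t)+O(p^{-1}+\|P_{\mathbf 1}B'\|)$.
\item[(b)] For $\rho\in\CR$ we have $\|P_\rho B\|^2=d_\rho\sum_t\omega_\rho(t)[B,B](t)+O(p^{-1})$, where $0<d_\rho\le1$.
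\item[(c)] The matrix $(\omega_\rho(t))_{\rho\in\CR,\,t}$ has operator norm $O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Decompose $\langle\gamma B_{0,\infty},B'_{0,\infty}\rangle$ into isotypic parts. Only $\mathrm{St}$ needs comment. It is spanned by unit vectors $e_u$, permuted by $G$, with $\langle e_u,e_v\rangle=-1/p$ for $u\ne v$. Its $G_0$-fixed space is spanned by $e_0$ and $e_\infty$. So the compression of a generic $\gamma$ to this space has norm $O(1/p)$.

(b) Schur orthogonality gives
$$\|P_\rho B\|^2=\frac{\dim\rho}{|G|}\sum_{\gamma\in G}\omega_\rho(\gamma)\langle\gamma B_{0,\infty},B_{0,\infty}\rangle .$$
The generic $\gamma$ give the main term, with $d_\rho=(p-1)\dim\rho/(p^2+p)$. The $2(p-1)$ elements of the normalizer of $G_0$ contribute $O(1/p)$. The other $4(p-1)^2$ elements are obtained from $n(1)$ by multiplying on both sides by the normalizer, so they satisfy $|\omega_\rho(\gamma)|=|\omega_\rho(n(1))|$. Since $\rho$ has no vector fixed by the Borel subgroup, $\sum_x\omega_\rho(n(x))=0$. Hence $\omega_\rho(n(1))=-1/(p-1)$, and these elements also contribute $O(1/p)$.

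(c) For any numbers $y_\rho$, Schur orthogonality gives
\[\sum_t\Big|\sum_\rho y_\rho\omega_\rho(t)\Big|^2\le\frac{|G|}{(p-1)^2}\sum_\rho\frac{|y_\rho|^2}{\dim\rho}\ll\sum_\rho|y_\rho|^2.\qedhere\]
\end{proof}

For a system $B$, consider the vector
\begin{equation}\label{offdiag}
\frac1p\sum_{\substack{u,v\in\BF_p\\u\ne v}}e\Big(\frac{v-u}p\Big)B_{u,v}.
\end{equation}
Let $\Phi_\chi(B)$ be its component on which $a(y)$ acts by $\chi(y)$, and put $\Phi(B)=\sum_{\chi\ne1}\Phi_\chi(B)$.

\begin{lem}\label{restriction}
For $\chi\ne1$ we have $\|\Phi_\chi(B)\|^2\le2\|P_{\rho_\chi}B\|^2$. Consequently $\|\Phi(B)\|\le2\|B\|$.
\end{lem}

\begin{proof}
Let $E$ be the orthogonal projection onto the vectors on which $n(x)a(y)$ acts by $\chi(y)$. Since $B_{u,u+y}=n(u)a(y)B_{0,1}$, we have
$$\Phi_\chi(B)=\Big(\sum_{y\ne0}\chi(y)e(y/p)\Big)EB_{0,1},\qquad\|\Phi_\chi(B)\|^2=p\,\|EB_{0,1}\|^2.$$
For $b=\gamma\infty\in\BP^1(\BF_p)$ put $E_b=\gamma E\gamma^{-1}$. The stabilizer of $(0,1)$ fixes $B_{0,1}$ and permutes the other $p-1$ points transitively. Therefore
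$$(p-1)\|EB_{0,1}\|^2\le\Big\langle\sum_bE_bB_{0,1},B_{0,1}\Big\rangle .$$
The element $\sum_bE_b$ is central in the group algebra. Take its trace on an irreducible $\rho$ and use Frobenius reciprocity. It acts by $(p+1)/\dim\rho$ if $\rho$ occurs in $\Ind\chi$, and by $0$ otherwise. The character $\chi_2\circ\det$ does not occur in $B$. So the right side is at most $\frac{p+1}p\|P_{\rho_\chi}B\|^2$, and $\frac{p+1}{p-1}\le2$ gives the first claim. Each $\rho$ equals $\rho_\chi$ for at most two $\chi$, which gives the second.
\end{proof}

\subsection{A character sum}

Put $t^*=t/(t-1)$. This is an involution of $\BF_p\setminus\{0,1\}$. For principal series, the sum in the next lemma is of the kind studied in \cite{CI00,PY20}. We also need the cuspidal case.

\begin{lem}\label{sixj}
For $\rho,\rho'\in\CR$,
$$\omega_\rho(t)\ll p^{-1/2},\qquad\sum_t\omega_\rho(t)\omega_{\rho'}(t^*)\ll p^{-1/2}.$$
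\end{lem}

\begin{proof}
We first write $\omega_\rho$ as a character sum. In \eqref{spherical} we may replace $\rho_{\chi_2}$ by $\Ind\chi_2$. Let $\BT=\BF_p^\times$ if $\rho=\rho_\chi$, and let $\BT$ be the norm one subgroup of $\BF_{p^2}^\times$ if $\rho$ is cuspidal. Put $q(\gamma)=(\tr\gamma)^2/\det\gamma$, and $q(z)=z+z^{-1}+2$ for $z\in\BT$. By the character table of $G$, there are a sign and a character $\beta\ne1$ of $\BT$ such that
$$\tr\rho(\gamma)=\pm\sum_{z\in\BT,\ q(z)=q(\gamma)}\beta(z)\qquad\text{if }q(\gamma)\ne0,4,$$
while $|\tr\rho(\gamma)|\le2$ for all $\gamma\ne1$.

For generic $\gamma$ with invariant $t$, the equation $q(\gamma a(y))=x$ is quadratic in $y$ and has $1+\chi_2(x(x-4t))$ solutions $y\in\BF_p^\times$. For $z\ne-1$, the number $\chi_2(q(z))$ is the value at $z$ of the quadratic character of $\BT$. Let $\eta$ be the product of that character and $\beta$. Then
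\begin{equation}\label{soto}
(p-1)\omega_\rho(t)=\pm S_\eta(t)+O(1),\qquad S_\eta(t)=\sum_{z\in\BT}\eta(z)\chi_2(q(z)-4t).
\end{equation}

Next we identify the sheaf behind $S_\eta$. Let $U=\BP^1\setminus\{0,1,\infty\}$. For $t\in U$, the summand of $S_\eta(t)$ is the trace function of a tame, geometrically nonconstant sheaf of rank one on a projective line with four distinct geometric points removed. The first cohomology with compact support of this family is a lisse sheaf $\CF_\eta$ of rank two on $U$, with trace function $-S_\eta$. It has weights at most $1$ by Deligne's theorem \cite{De80}. Thus $|S_\eta(t)|\le2\sqrt p$, which proves the first claim.

Over a finite extension of $\BF_{p^2}$ the torus splits. Composing $\beta$ with the norm map gives a multiplicative character $\chi\ne1$, and the sum $S_\eta(t)$ becomes
$$\sum_{z\ne0}\chi(z)\chi_2\big((1+z)^2-4tz\big)=\chi(-1)\sum_{xy=t}\chi(1-x)\overline\chi(1-y).$$
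To check this identity, count the solutions of $xy=t$, $1-x=-z(1-y)$. Up to a constant twist, the right side is the trace function of Katz's hypergeometric sheaf with the disjoint lists of characters $(1,1)$ and $(\chi,\overline\chi)$. By \cite[Theorem 8.4.2]{Ka90}, that sheaf is tame and geometrically irreducible on $U$. Its local monodromy is unipotent at $0$ and at $1$, and has the characters $\chi,\overline\chi$ at $\infty$. By the Chebotarev theorem, $\CF_\eta$ has the same properties.

The map $t\mapsto t^*$ exchanges $1$ and $\infty$. So the pullback of $\CF_{\eta'}$ is unipotent at $\infty$, while $\CF_\eta$ is not. Hence their tensor product has no geometric coinvariants. It is tame of rank four, so its $H^1_c$ has dimension four. Deligne's theorem gives $|\sum_tS_\eta(t)S_{\eta'}(t^*)|\le4p^{3/2}$. Together with \eqref{soto}, this proves the second claim.
\end{proof}

\subsection{A lower bound for the amplifier}

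We use the zero density theorem of Kowalski and Michel \cite[Theorem 2]{KM02} in the following form. Take $p^{O(1)}$ distinct cuspidal representations $\Pi$ of $\GL_n(\BA)$, of conductor $p^{O(1)}$, tempered at the finite places and with the same archimedean component. For $3/4\le\alpha\le1$ and $T\ge2$, the $L(s,\Pi)$ have in total $\ll T^{O(1)}p^{O(1-\alpha)}$ zeros with $\Re s\ge\alpha$ and $|\Im s|\le T$.

\begin{lem}\label{amplifier}
Fix $\eps_0>0$. All but $O(p^{1/2})$ forms $h\in\CA(\kappa,p^3)$ satisfy
$$\sum_{n\le N}\mu^2(n)\lambda_h(n)^2\gg_{\eps_0,\eps}Np^{-\eps}\qquad\text{for }p^{1/4+\eps_0}\le N\le p^{1/2}.$$
\end{lem}

\begin{proof}
If $h$ has no complex multiplication, then $L(s,\sym^2h)=L(s,\Pi_h)$ with $\Pi_h$ cuspidal on $\GL_3$ \cite{GJ78}. Otherwise the field of multiplication is $\BQ(\sqrt{-p})$, and $L(s,\sym^2h)=L(s,\chi_2)L(s,\Pi_h)$ with $\Pi_h$ cuspidal on $\GL_2$, of weight $2\kappa-1$. In each case $\Pi_h$ determines $h$ up to a twist by $\chi_2$ \cite{Ra00}.

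Let $\eta>0$ be small in terms of $\eps_0$. By the density theorem, for all but $O(p^{1/2})$ forms $h$ the function $L(s,\Pi_h)$ has no zero with $\Re s\ge1-2\eta$ and $|\Im s|\le2(\log p)^2$. For these $h$, the Borel--Carath\'eodory and three circles theorems give
$$L(s,\Pi_h)^{\pm1}\ll p^\eps\qquad(\Re s\ge1-\eta,\ |\Im s|\le(\log p)^2).$$
Burgess's bound \cite[Chapter 12]{IK04} gives $\sum_{n\le x}\chi_2(n)\ll x^{1-2\eta}$ for $x\ge p^{1/4+\eps_0/2}$. By partial summation, $L(s,\chi_2)\ll|s|\,p^{\eta(1/4+\eps_0/2)}$ for $\Re s\ge1-\eta$.

We have $\sum_n\mu^2(n)\lambda_h(n)^2n^{-s}=\zeta(s)L(s,\sym^2h)Q(s)$, where the Euler product $Q(s)$ is $O(1)$ for $\Re s\ge3/4$ and $Q(1)\gg1$. Put $Y=N/(\log p)^2$. Apply Mellin inversion, truncate at height $(\log p)^2$, and shift to $\Re s=1-\eta$. This gives
$$\sum_n\mu^2(n)\lambda_h(n)^2e^{-n/Y}=Q(1)L(1,\sym^2h)Y+O\big(Yp^{-\eta\eps_0/3}\big).$$
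By the lower bound for $L(1,\Pi_h)$ and Siegel's theorem, $L(1,\sym^2h)\gg p^{-\eps}$ for every $\eps>0$. The terms with $n>N$ are negligible.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{hybrid}}

\subsection{Setup and reduction to a period}\label{setup}

Let $\varphi^f,\varphi^g$ be the unit vectors attached to $f,g$ that are spherical at all primes and have the archimedean components fixed in Section \ref{ssc}. They are bounded on $X$. When a statement applies to both, we drop the superscript and write $\xi$ for $\xi_f$ or $\xi_g$. Define
$$F=\frac1{\sqrt p}\sum_{u\in\BF_p}e\Big(-\frac up\Big)\varphi_u,\qquad Z_M=F^f\cdot w_MF^g .$$
Since $\langle\varphi_u,\varphi_v\rangle=\xi(p^2)$ for $u\ne v$, we have $\|F\|^2=1-\xi(p^2)$. By \eqref{hecke2} and \eqref{xi}, this is $1+O(1/p)$ and at least $1/3$.

An element $\iota=\left(\begin{smallmatrix}a&b\\pc&d\end{smallmatrix}\right)\in I^+$ sends $u$ to $u+b$, and $w_M^{-1}\iota w_M=\left(\begin{smallmatrix}d&Mc\\pb/M&a\end{smallmatrix}\right)$. Hence
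\begin{equation}\label{equivariance}
\iota F=e(b/p)F,\qquad\iota\,w_MF=e(Mc/p)\,w_MF,\qquad\iota Z_M=\psi_M(\iota)Z_M .
\end{equation}
For $h\in\CA(\kappa,p^3,M)$, let $H_h$ be a unit vector attached to $h$ that is spherical away from $p$, transforms by $\psi_M$ under $I^+$, and has the fixed archimedean component. The $H_h$ are orthonormal. Put $\nu(h)=|\langle Z_M,H_h\rangle|^2$.

Apply Theorem \ref{ichino} to the normalizations of $F^f$, $w_MF^g$ and $H_h$. By \eqref{equivariance}, the integrand of $I_p$ equals $1$ on $I^+$. It vanishes on $w_MI^+$, because $F^f$ and $w_MF^f$ transform by different characters of $I^+$. It vanishes elsewhere because of the third factor. So $I_p=1/(p^2-1)$, and
\begin{equation}\label{period}
\nu(h)=\frac{c_p\,\zeta(2)^2I_\infty}{4L(1,\sym^2f)L(1,\sym^2g)}\cdot\frac{L(\frac12,f\times g\times h)}{p^2L(1,\sym^2h)}.
\end{equation}
Here $c_p$ is independent of $h$ and $M$, and satisfies $c_p\asymp1$ and $c_p=1+O(1/p)$. Bessel's inequality gives
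\begin{equation}\label{bessel}
\sum_{h\in\CA(\kappa,p^3,M)}\nu(h)\le\|Z_M\|^2 .
\end{equation}
If $\kappa=k_1+k_2$, then $Z_M$ is a holomorphic cusp form of weight $\kappa$, spherical away from $p$. By \eqref{equivariance} and Section \ref{ssc} it lies in the span of the $H_h$. So \eqref{bessel} is an equality in this case.

\subsection{Regrouping and the Weyl bound}\label{regroup}

For $p\nmid m$ define
$$\CE_M(m)=\langle A_mZ_M,Z_M\rangle-\xi_f(m)\xi_g(m),\qquad B^m_{u,v}=(a_m\varphi)_u\cdot\overline{\varphi_v}.$$
The group $K_p$ acts on the $B^m_{u,v}$ through $G$, and $B^m$ is a system. We write $B^{f,m}$ and $B^{g,m}$ when the form matters. For $(n,mp)=1$, put $\phi=a_n\varphi\cdot\overline\varphi$. Regrouping the four factors and using Lemma \ref{mixing}, we get
\begin{equation}\label{moments}
\langle A_nB^m,B^m\rangle=\langle(a_m\phi)_u,\phi_v\rangle=\xi(n)^2+O\big(p^{-1+2\theta}\|\varphi\|_4^4\big).
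\end{equation}

\begin{lem}
For all $M$ and all $m$ prime to $p$,
\begin{equation}\label{dual}
\CE_M(m)=\int_X\Phi(B^{f,m})\cdot w_M\Phi(B^{g,m})+O\big(p^{-1+2\theta}\|\varphi^f\|_4^2\|\varphi^g\|_4^2\big).
\end{equation}
\end{lem}

\begin{proof}
Since $Z_M$ is spherical away from $p$,
$$\langle A_mZ_M,Z_M\rangle=\int_X\big(a_mF^f\cdot\overline{F^f}\big)\cdot w_M\big(a_mF^g\cdot\overline{F^g}\big).$$
The terms $u\ne v$ in the expansion of $a_mF\cdot\overline F$ form the vector \eqref{offdiag} for $B^m$. Separating the diagonal and the component $\chi=1$, we find $a_mF\cdot\overline F=\xi(m)+\Delta_1+\Delta_2+\Phi(B^m)$, where
$$\Delta_1=\frac1p\sum_{u\in\BF_p}\big(a_m\varphi\cdot\overline\varphi-\xi(m)\big)_u,\qquad
\Delta_2=-\frac1{p(p-1)}\sum_{\substack{u,v\in\BF_p\\u\ne v}}B^m_{u,v}.$$
The function $\Delta_1$ has integral zero, and Lemma \ref{mixing} gives $\|\Delta_1\|\ll p^{-1/2+\theta}\|\varphi\|_4^2$. To bound $\Delta_2$, add and subtract the terms $u=v$ and use $\sum_{u\in\BF_p}\varphi_u=\sqrt p\,\lambda(p)\varphi-\varphi_\infty$. This gives $\|\Delta_2\|\ll p^{-1}\|\varphi\|_4^2$.

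The function $\xi(m)+\Delta_1+\Delta_2$ is fixed by $a(\BZ_p^\times)$, while $\Phi(B^m)$ has no fixed component. Since $w_M$ normalizes $a(\BZ_p^\times)$, the cross terms between these two parts integrate to zero. The lemma follows, as $\|\varphi\|_4\ge1$.
\end{proof}

Take $m=1$ in \eqref{dual}. Apply the Cauchy--Schwarz inequality, Lemma \ref{restriction}, and \eqref{moments} with $n=1$. We obtain
\begin{equation}\label{weyl}
\|Z_M\|^2\ll1+p^{-1+2\theta}\big(\|\varphi^f\|_4^4+\|\varphi^g\|_4^4\big).
\end{equation}
Together with \eqref{period}, \eqref{bessel} and the standard bound $L(1,\sym^2h)\ll(\kappa p)^\eps$, this proves Theorem \ref{main}(a).

For weights $k,k,2k$ we have $I_\infty\asymp1/k$ by \eqref{arch}, and $L(1,\sym^2f)L(1,\sym^2g)\ll k^\eps$. Blomer, Khan and Young \cite{BKY13} proved that $\|\varphi\|_4^4\ll k^{1/3+\eps}$ for every $L^2$-normalized holomorphic Hecke cusp form of level one and weight $k$. Inserting this in \eqref{weyl} proves the first assertion of Theorem \ref{hybrid}. The second follows since $3(1-2\theta)=75/32$.

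\subsection{The variance over the type}

From now on $f,g,\kappa$ are fixed. Then $\|\varphi\|_4\ll1$, and $\|B^m\|\ll1$ uniformly in $m$.

\begin{lem}\label{flat}
For $p\nmid m$,
$$\sum_{\rho\in\CR}\|P_\rho B^m\|^4\ll p^{-1}+p^{-1/2}m^{-1+\eps}.$$
\end{lem}

\begin{proof}
Write $D=B^1$. For four distinct points, regrouping the factors gives
$$\langle B^m_{u',v'},B^m_{u,v}\rangle=\int_Xa_m\big(\varphi_{u'}\overline{\varphi_u}\big)\cdot\overline{\varphi_{v'}}\varphi_v=\langle A_mD_{u',u},D_{v',v}\rangle .$$
By \eqref{bracket}, this says that $[B^m,B^m](t)=[A_mD,D](t^*)$. We also have
$$P_{\mathbf 1}D_{u,v}=\frac1{p(p+1)}\Big(p\lambda(p)^2|\varphi|^2-\sum_{x\in\BP^1(\BF_p)}|\varphi_x|^2\Big)\ll\frac1p .$$
So Lemma \ref{plancherel}(a) gives
\begin{equation}\label{crossing}
[B^m,B^m](t)=\sum_{\rho\in\CR}\langle P_\rho A_mD,D\rangle\,\omega_\rho(t^*)+O(p^{-1}).
\end{equation}
We use this identity twice.

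First take $m=1$, and insert \eqref{crossing} in Lemma \ref{plancherel}(b). By Lemma \ref{sixj}, every $\rho\in\CR$ satisfies
\begin{equation}\label{single}
\|P_\rho D\|^2\ll p^{-1/2}\sum_{\rho'\in\CR}\|P_{\rho'}D\|^2+p^{-1/2}\ll p^{-1/2}.
\end{equation}

Now let $m$ be arbitrary. Apply Lemma \ref{plancherel}(b) and (c), then \eqref{crossing} and (c) again, and finally \eqref{single}. This gives
\begin{align*}
\sum_{\rho\in\CR}\|P_\rho B^m\|^4&\ll p^{-1}+\sum_t\big|[B^m,B^m](t)\big|^2\\
&\ll p^{-1}+\sum_{\rho\in\CR}\|P_\rho A_mD\|^2\|P_\rho D\|^2\ll p^{-1}+p^{-1/2}\|A_mD\|^2 .
\end{align*}
By \eqref{hecke}, \eqref{moments} and \eqref{xi},
$$\|A_mD\|^2\ll\sum_{d\mid m}\frac1d\,\xi\Big(\frac{m^2}{d^2}\Big)^2+p^{-1+2\theta}\ll m^{-1+\eps}+p^{-1+2\theta}.$$
Since $\theta\le1/4$, the lemma follows.
\end{proof}

\begin{prop}\label{variance}
For $p\nmid m$,
$$\sum_{M=1}^{p-1}|\CE_M(m)|^2\ll1+p^{1/2}m^{-1+\eps}.$$
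\end{prop}

\begin{proof}
The error term in \eqref{dual} contributes $O(p^{-1+4\theta})=O(1)$. Since $w_M=a(M)w_1$ and $a(y)w_1=w_1a(y)^{-1}$, the integral in \eqref{dual} equals
$$\sum_{\chi\ne1}\overline\chi(M)\int_X\Phi_\chi(B^{f,m})\cdot w_1\Phi_\chi(B^{g,m}).$$
By orthogonality of characters and Lemma \ref{restriction}, the sum over $M$ of its squared absolute value is at most
$$8p\sum_{\rho\in\CR}\|P_\rho B^{f,m}\|^2\|P_\rho B^{g,m}\|^2 .$$
Now apply the Cauchy--Schwarz inequality and Lemma \ref{flat}.
\end{proof}

\subsection{Amplification and large values}

Let $\CN$ be a finite set of positive integers prime to $p$. For $h\in\CA(\kappa,p^3)$ put
$$x_h=(x_h(n))_{n\in\CN},\qquad x_h(n)=\sqrt n\,\xi_h(n).$$
By \eqref{hecke}, the Gram matrix of the vectors $\sqrt nA_nZ_M$, $n\in\CN$, is $\CG+\CZ_M$, where
\begin{align*}
\CG(n,n')&=\sqrt{nn'}\sum_{d\mid(n,n')}c_{n,n'}(d)\,\xi_f\Big(\frac{nn'}{d^2}\Big)\xi_g\Big(\frac{nn'}{d^2}\Big),\\
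\CZ_M(n,n')&=\sqrt{nn'}\sum_{d\mid(n,n')}c_{n,n'}(d)\,\CE_M\Big(\frac{nn'}{d^2}\Big).
\end{align*}
By \eqref{xi},
\begin{equation}\label{gcd}
|\CG(n,n')|\le\tau(nn')^3\frac{(n,n')}{\sqrt{nn'}}.
\end{equation}
We write $\|\cdot\|$ and $\|\cdot\|_{\HS}$ for the operator and Hilbert--Schmidt norms of a matrix.

\begin{lem}\label{gram}
For any subset $\CS\subset\CA(\kappa,p^3,M)$,
$$\sum_{h\in\CS}\nu(h)|x_h|^2\le|\CS|\,\|\CG\|+|\CS|^{1/2}\|\CZ_M\|_{\HS}.$$
\end{lem}

\begin{proof}
For $b\in\BR^{\CN}$, Bessel's inequality for $\sum_nb_n\sqrt nA_nZ_M$ gives
$$\sum_{h\in\CS}\nu(h)(b\cdot x_h)^2\le b\cdot(\CG+\CZ_M)b .$$
Sum this over an orthonormal basis of the span of the $x_h$, $h\in\CS$. That span has dimension at most $|\CS|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Fix $0<\eps_0<1/6$, and put $N=p^{\max(\delta,1/4)+\eps_0}$. Let $\CN$ be the set of squarefree $n\le N$. In what follows, $\eps$ is small compared with $\eps_0$.

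By \eqref{gcd} and Schur's test with the weights $n^{-1/2}$, we have $\|\CG\|\ll p^\eps$. Since $c_{n,n'}(d)\le1/d$, Proposition \ref{variance} gives
\begin{equation}\label{HS}
\sum_M\|\CZ_M\|_{\HS}^2\ll p^\eps\sum_{n,n'\le N}\sum_{d\mid(n,n')}\frac{nn'}{d^2}\sum_M\Big|\CE_M\Big(\frac{nn'}{d^2}\Big)\Big|^2\ll p^\eps N^2\big(N^2+p^{1/2}\big).
\end{equation}

Discard the $O(p^{1/2})$ exceptional forms of Lemma \ref{amplifier}. Let $\CS_M$ be the set of remaining $h$ of type $M$ with $L(\frac12,f\times g\times h)\ge p^{2-\delta}$. For squarefree $n$ we have $x_h(n)=\lambda_h(n)\prod_{\ell\mid n}(1+1/\ell)^{-1}$. So \eqref{period} and Lemma \ref{amplifier} give
$$\nu(h)|x_h|^2\gg Np^{-\delta-\eps}\ge p^{\eps_0-\eps}\qquad(h\in\CS_M).$$
For large $p$ the left side exceeds $2\|\CG\|$. The first term in Lemma \ref{gram} can therefore be absorbed, and
$$|\CS_M|\ll p^{2\delta+\eps}N^{-2}\|\CZ_M\|_{\HS}^2 .$$
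By \eqref{HS}, $\sum_M|\CS_M|\ll p^{2\delta+\eps}(N^2+p^{1/2})$. Since $\eps_0$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the first claim take $\delta=1/4-\eps$ in Theorem \ref{main}(b). Now let $j\in\{2,3\}$. By Theorem \ref{main}(a), the values below $p^{5/3}$ contribute $O(p^{3+5(j-1)/3+\eps})$ to the $j$-th moment, and all values are $O(p^{2+\eps})$. Splitting the larger values dyadically, we see from part (b) that they contribute
$$\ll p^\eps\max_{0\le\delta\le1/3}p^{j(2-\delta)}\big(p^{1/2+2\delta}+p^{4\delta}\big).$$
The total is $O(p^{14/3+\eps})$ for $j=2$ and $O(p^{13/2+\eps})$ for $j=3$.
\end{proof}

\section{Proof of Theorem \ref{log}}

\subsection{Mollifying the dual moment}

\begin{prop}\label{decorrelation}
Let $f\ne g$. If $p\nmid m$ and $m$ has at most two distinct prime factors, then $\CE_M(m)\ll(\log p)^{-1/4}$, uniformly in $m$ and $M$.
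\end{prop}

\begin{proof}
\emph{Step 1: a product measure.}
Let $\pi_{f,\ell}$ be the local component of $f$, with spherical unit vector $e_\ell$. Let $\sigma_{f,\ell}$ be the spectral measure of $T_\ell$ at $e_\ell\otimes e_\ell$ in the tempered representation $\pi_{f,\ell}\otimes\pi_{f,\ell}$. It is a probability measure on $[-2,2]$. The polynomial in $T_\ell$ that represents $A_{\ell^j}$ has mean $\xi_f(\ell^j)^2$. By \eqref{hecke2}, the first two moments of $\sigma_{f,\ell}$ are $\sqrt\ell\,\lambda_f(\ell)^2/(\ell+1)$ and $1+O(1/\ell)$. So for real $s$ with $|s|\le4/\sqrt\ell$,
\begin{equation}\label{laplace}
\int e^{sx}\,d\sigma_{f,\ell}(x)=\exp\Big(\frac{s\lambda_f(\ell)^2}{\sqrt\ell}+\frac{s^2}2+O(\ell^{-3/2})\Big).
\end{equation}

Let $\sigma_f$ be the product of these measures. Any polynomial $Q$ in the $T_\ell$, $\ell\nmid mp$, is a linear combination of the $A_n$. Let $\|Q\|_1$ be the sum of the absolute values of the coefficients. This norm is submultiplicative by \eqref{hecke}. From \eqref{moments} we get
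\begin{equation}\label{model}
\langle QB^{f,m},B^{f,m}\rangle=\int Q\,d\sigma_f+O\big(p^{-1+2\theta}\|Q\|_1\big).
\end{equation}
The same statements hold for $g$.

\emph{Step 2: the mollifier.}
Put $b_\ell=\lambda_f(\ell)^2-\lambda_g(\ell)^2\in[-4,4]$ and $y_j=p^{e^{-j}/40}$. For $j\ge0$ with $y_j\ge2$, define
$$R_j=\sum_{\substack{y_{j+1}<\ell\le y_j\\\ell\nmid m}}\frac{b_\ell}{2\sqrt\ell}\,T_\ell .$$
Let $E_r(x)=\sum_{i=0}^rx^i/i!$, and put $Q^\pm=\prod_jE_{2j+2}(\pm R_j)$.

For even $r$, the even function $E_r(x)E_r(-x)$ has derivative $\frac{x^r}{r!}(E_r(x)-E_r(-x))$, which is nonnegative for $x\ge0$. Hence $E_r(x)E_r(-x)\ge1$ and $E_r(x)>0$ on $\BR$. Consider the subspace of $L^2(X)$ fixed by all $K_\ell$ with $\ell\nmid mp$. On it, $Q^\pm$ are commuting positive operators with $Q^+Q^-\ge1$. They commute with $\PGL_2(\BQ_p)$ and with complex conjugation.

Apply the Cauchy--Schwarz inequality with the weight $Q^-$, using $(Q^-)^{-1}\le Q^+$. Then apply Lemma \ref{restriction} to the systems $(Q^-)^{1/2}B^{f,m}$ and $(Q^+)^{1/2}B^{g,m}$. This gives
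\begin{equation}\label{weighted}
\Big|\int_X\Phi(B^{f,m})\cdot w_M\Phi(B^{g,m})\Big|^2\le16\,\langle Q^-B^{f,m},B^{f,m}\rangle\langle Q^+B^{g,m},B^{g,m}\rangle .
\end{equation}

\emph{Step 3: evaluation.}
We have $1+\|R_j\|_1\le1+3y_j\le y_j^3$, so $\|Q^\pm\|_1\le\prod_jy_j^{6j+6}\le p^{2/5}$. The error term in \eqref{model} is therefore $O(p^{-3/8})$.

Let $\sigma$ be $\sigma_f$ or $\sigma_g$. The sum of $1/\ell$ over $y_{j+1}<\ell\le y_j$ is $O(1)$. So \eqref{laplace} gives $\int e^{sR_j}d\sigma\asymp1$ for $|s|\le2$, uniformly in $j$. Since $|E_r(x)-e^x|\le2^{-r}e^{2|x|}$,
$$\int E_{2j+2}(\pm R_j)\,d\sigma=\big(1+O(4^{-j})\big)\int e^{\pm R_j}\,d\sigma .$$
The $R_j$ are independent under $\sigma$. With sums over $\ell\le p^{1/40}$, $\ell\nmid m$, we deduce from \eqref{laplace} that
\begin{align*}
\int Q^-d\sigma_f&\ll\exp\sum_\ell\Big(-\frac{b_\ell\lambda_f(\ell)^2}{2\ell}+\frac{b_\ell^2}{8\ell}\Big),\\
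\int Q^+d\sigma_g&\ll\exp\sum_\ell\Big(\frac{b_\ell\lambda_g(\ell)^2}{2\ell}+\frac{b_\ell^2}{8\ell}\Big).
\end{align*}
Both right sides exceed a fixed negative power of $\log p$, so they absorb the error in \eqref{model}. Thus \eqref{weighted} is $\ll\exp(-\frac14\sum_\ell b_\ell^2/\ell)$.

Finally, $b_\ell=\lambda_f(\ell^2)-\lambda_g(\ell^2)$. The lifts $\sym^2f$ and $\sym^2g$ are distinct, self-dual and cuspidal \cite{GJ78,Ra00}. Their Rankin--Selberg squares have simple poles at $s=1$, while $L(s,\sym^2f\times\sym^2g)$ is finite and nonzero there. As $b_\ell$ is bounded, it follows that $\sum_{\ell\le y}b_\ell^2/\ell=2\log\log y+O(1)$. The primes dividing $m$ change this sum by $O(1)$. Hence \eqref{weighted} is $O((\log p)^{-1/2})$, and \eqref{dual} completes the proof.
\end{proof}

\subsection{Completion of the proof}

If $\kappa=k_1+k_2$, then \eqref{bessel} is an equality, and $\|Z_M\|^2=1+\CE_M(1)$. The asymptotic formula in Theorem \ref{log} follows from \eqref{period}, \eqref{arch} and Proposition \ref{decorrelation}.

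Now let $\kappa$ be arbitrary and $h\in\CA(\kappa,p^3,M)$. By \eqref{hecke2}, every prime $\ell\ne p$ satisfies
$$(1+\ell^{-1})\,x_h(\ell)^2-x_h(\ell^2)=1 .$$
So we can choose $n_\ell\in\{\ell,\ell^2\}$ with $|x_h(n_\ell)|\ge1/2$. Let $N=(\log p)^{1/12}$ and $\CN=\{n_\ell:N<\ell\le2N\}$. Then $|x_h|^2\ge|\CN|/4$, and \eqref{gcd} gives $\|\CG\|\ll1$. By Proposition \ref{decorrelation}, every entry of $\CZ_M$ is $O(N^2(\log p)^{-1/4})$. Lemma \ref{gram} with $\CS=\{h\}$ now gives
$$\nu(h)\ll\frac1{|\CN|}+\frac{N^2}{(\log p)^{1/4}}\ll\frac{\log\log p}{(\log p)^{1/12}}.$$
In view of \eqref{period}, this proves Theorem \ref{log}. \qed

\begin{thebibliography}{99}

\bibitem{Ad25} A. Adve, J. Bonifacio, P. Kravchuk, D. Maz\'a\v c, S. Pal, A. Radcliffe and G. Rogelberg, \emph{Weyl bound for trilinear periods via conformal bootstrap}, arXiv:2508.20576.

\bibitem{BR10} J. Bernstein and A. Reznikov, \emph{Subconvexity bounds for triple $L$-functions and representation theory}, Ann. of Math. 172 (2010).

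\bibitem{BBR26} V. Blomer, F. Brumley and M. Radziwi\l\l, \emph{Joint Linnik problems}, arXiv:2603.05609.

\bibitem{BJN23} V. Blomer, S. Jana and P. D. Nelson, \emph{The Weyl bound for triple product $L$-functions}, Duke Math. J. 172 (2023).

\bibitem{BKY13} V. Blomer, R. Khan and M. P. Young, \emph{Distribution of mass of holomorphic cusp forms}, Duke Math. J. 162 (2013).

\bibitem{CI00} J. B. Conrey and H. Iwaniec, \emph{The cubic moment of central values of automorphic $L$-functions}, Ann. of Math. 151 (2000).

\bibitem{De80} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).

\bibitem{GJ78} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).

\bibitem{Hu17} Y. Hu, \emph{Triple product formula and the subconvexity bound of triple product $L$-function in level aspect}, Amer. J. Math. 139 (2017).

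\bibitem{HNS19} Y. Hu, P. D. Nelson and A. Saha, \emph{Some analytic aspects of automorphic forms on $\GL(2)$ of minimal type}, Comment. Math. Helv. 94 (2019).

\bibitem{HK24} P. Humphries and R. Khan, \emph{The twelfth moment of Hecke $L$-functions in the weight aspect}, Math. Ann. 389 (2024).

\bibitem{Ic08} A. Ichino, \emph{Trilinear forms and the central values of triple product $L$-functions}, Duke Math. J. 145 (2008).

\bibitem{IK04} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, AMS Colloquium Publications 53, 2004.

\bibitem{Ju04} M. Jutila, \emph{The twelfth moment of central values of Hecke series}, J. Number Theory 108 (2004).

\bibitem{Ka90} N. M. Katz, \emph{Exponential sums and differential equations}, Annals of Mathematics Studies 124, 1990.

\bibitem{KS03} H. Kim and P. Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, appendix to H. Kim, J. Amer. Math. Soc. 16 (2003).

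\bibitem{KL15} A. Knightly and C. Li, \emph{Simple supercuspidal representations of $\GL(n)$}, Taiwanese J. Math. 19 (2015).

\bibitem{KM02} E. Kowalski and P. Michel, \emph{Zeros of families of automorphic $L$-functions close to $1$}, Pacific J. Math. 207 (2002).

\bibitem{MZ25} X. Miao and H. Zhang, \emph{The Weyl bound for triple product $L$-functions in the cubic level}, arXiv:2508.13746.

\bibitem{MV10} P. Michel and A. Venkatesh, \emph{The subconvexity problem for $\GL_2$}, Publ. Math. IH\'ES 111 (2010).

\bibitem{PY20} I. Petrow and M. P. Young, \emph{The Weyl bound for Dirichlet $L$-functions of cube-free conductor}, Ann. of Math. 192 (2020).

\bibitem{PWZ20} Q. Pi, Y. Wang and L. Zhang, \emph{Simple Fourier trace formulas of cubic level and applications}, 2020.

\bibitem{Pr90} D. Prasad, \emph{Trilinear forms for representations of $\GL(2)$ and local $\epsilon$-factors}, Compositio Math. 75 (1990).

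\bibitem{RS15} M. Radziwi\l\l{} and K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. 202 (2015).

\bibitem{Ra00} D. Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\mathrm{SL}(2)$}, Ann. of Math. 152 (2000).

\bibitem{Re78} J. Repka, \emph{Tensor products of unitary representations of $\mathrm{SL}_2(\BR)$}, Amer. J. Math. 100 (1978).

\bibitem{Ve10} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. 172 (2010).

\bibitem{Ya26} L. Yang, \emph{Weyl subconvexity for $\GL_2$ with simple supercuspidal ramification}, arXiv:2608.04982.

\end{thebibliography}

\end{document}
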